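# Mixed Hodge modules and local cohomology on the subexceptional series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lőrincz and Weyman computed, as $\mathcal D$-modules, the local cohomology of the polynomial ring with support in the orbit closures of the four subexceptional representations. We compute the local cohomology of every simple equivariant $\mathcal D$-module, and we compute it as a mixed Hodge module: we give all weights, explicit bases of all Hodge filtrations, and exact generation levels. The main step is to determine the $V$-filtration of the invariant quartic, although the representations are not multiplicity free. It rests on a product formula for the determinant of a matrix-valued $b$-function.

## 1. Introduction

### 1.1. Setting

Let $(G',X)$ be one of
$$(\mathrm{Sp}_6,\textstyle\bigwedge^3_0\mathbb C^6),\quad(\mathrm{SL}_6,\bigwedge^3\mathbb C^6),\quad(\mathrm{Spin}_{12},\mathbb C^{32}),\quad(E_7,\mathbb C^{56}).$$
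Put $m=1,2,4,8$ respectively, so that $N=\dim X=6m+8$. Let $S=\mathbb C[X]$, and let $\mathcal D$ be the Weyl algebra with its order filtration $F_\bullet\mathcal D$.

The group $G'\times\mathbb C^*$ has five orbits $O_0,\dots,O_4$. Their closures $Z_0\subset\dots\subset Z_4$ have codimensions $N,\ 3m+4,\ m+3,\ 1,\ 0$. The hypersurface $Z_3$ is defined by a quartic $f$, with $b$-function
$$b_f(s)=\prod_{i=1}^4(s+\rho_i),\qquad(\rho_1,\dots,\rho_4)=\Big(1,\tfrac{m+3}2,\tfrac{2m+3}2,\tfrac{3m+4}2\Big).$$

For rational $\alpha\in(0,1]$ put $M_\alpha=S_f\,f^{-\alpha}$. By [LW], the simple equivariant $\mathcal D$-modules are:

- $E,L_1,L_2,L_3,S$, attached to the trivial local systems on $O_0,\dots,O_4$;
- $L_4'$ and, only for $m=1$, $L_2'$, attached to local systems of order two on $O_4$ and $O_2$;
- $M_{1/4}$ and $M_{3/4}$.

The last two have no local cohomology supported in $Z_0,\dots,Z_3$, since $f$ acts invertibly on them. Each of the others underlies a pure Hodge module, unique up to Tate twist. We also use the mixed Hodge modules of length two
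$$Q_1=M_1/S,\qquad Q_{1/2}=M_{1/2}/L_4'.$$

### 1.2. Previous results

The main theorem of Lőrincz and Weyman [LW, Theorem 4.1] determines the $\mathcal D$-modules $H^j_{Z_i}(S)$. They also compute $H^j_{Z_0}(L_i)$. For $m=2$, Lőrincz and Perlman [LP] computed the local cohomology of all simple modules, again as $\mathcal D$-modules.

Hodge-theoretic refinements are known for generic determinantal varieties [PR, P1]. Weight filtrations are known for Schubert varieties in Hermitian symmetric spaces [P2]. In the present setting, the weights of $H^j_{Z_1}(S)$ follow from general results on cones over smooth projective varieties [GS, CDO].

The closest result is due to Lőrincz and Yang [LY]. They express the $V$-, Hodge and weight filtrations along a semi-invariant through $b$-functions, on those isotypic components that are irreducible. This settles multiplicity-free spaces. Here the multiplicities in $S_f$ are unbounded, so their hypothesis fails for most components.

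### 1.3. New results

**Theorem A.** Let $L$ be one of the simple Hodge modules above, of weight $w$. Let $Z$ be an orbit closure properly contained in its support. The nonzero mixed Hodge modules $H^j_Z(L)$ are listed in the following two tables.

An entry "$j:A$" means that $H^j_Z(L)$ is a Tate twist of $A$, normalized as follows.

- For $A$ simple, the symbols $A$, $A^+$, $A^{++}$ mean weight $w+j$, $w+j+1$, $w+j+2$.
- For $A=Q_\alpha$, the simple submodule has weight $w+j$ and the simple quotient has weight $w+j+1$.

| $L$ | $Z$ | $m=2,4,8$ | $m=1$ |
|---|---|---|---|
| $S$ | $Z_3$ | $1:Q_1$ | $1:Q_1$ |
| $S$ | $Z_2$ | $m+3:Q_{1/2}$; $\ 2m+3:L_1^+$; $\ 3m+4:E^{++}$ | $4:L_2$; $\ 7:E^+$ |
| $S$ | $Z_1$ | $3m+4:L_1$; $\ 4m+5,\,5m+5:E^+$ | $7:Q_{1/2}$ |
| $L_4'$ | $Z_3,Z_2$ | $1:Q_{1/2}$ | $1:Q_{1/2}$ |
| $L_4'$ | $Z_1$ | $m+2,\,2m+2:L_1$; $\ 2m+3,\,3m+3,\,4m+3:E^+$ | $1:Q_{1/2}$ |
| $L_3$ | $Z_2$ | $1:E$; $\ m+2:Q_{1/2}$; $\ 2m+2:L_1^+$; $\ 3m+3:E^{++}$ | $1:L_2'$; $\ 3:L_2$; $\ 6:E^+$ |
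| $L_3$ | $Z_1$ | $1:E$; $\ 3m+3:L_1$; $\ 4m+4,\,5m+4:E^+$ | $6:L_1$ |
| $L_2$ | $Z_1$ | $1,\,m+1,\,2m+1:L_1$; $\ 2m+2,\,3m+2,\,4m+2:E^+$ | $3:L_1$ |
| $L_2'$ | $Z_1$ | | $6:E$ |

For $Z=Z_0$, the module $H^j_Z(L)$ is $E$, of weight $w+j$, in the following degrees $j$.

| $L$ | $m=2,4,8$ | $m=1$ |
|---|---|---|
| $S$ | $N$ | $14$ |
| $L_4'$ | $3m+4,\ 4m+6,\ 5m+6$ | $8$ |
| $L_3$ | $1,\ N-1$ | $7,\ 13$ |
| $L_2$ | $m+3,\ 2m+3,\ 3m+3,\ 3m+5,\ 4m+5,\ 5m+5$ | $4,\ 10$ |
| $L_2'$ | | $6$ |
| $L_1$ | $m+2,\ 2m+2,\ 3m+4$ | $1,\ 7$ |

Taking $L=S$ and forgetting both filtrations gives [LW, Theorem 4.1], which is one of our inputs.

Every module in the tables, except $L_2$ for $m=1$, is a twist of a subquotient of $M_1$ or $M_{1/2}$. The next theorem therefore gives the Hodge filtration on all of them.

Let $U\subset G'$ be a maximal unipotent subgroup. By Brion's theorem (see [LW, §1 and (2.3)]), $S^U=\mathbb C[h_1,h_2,h_3,h_4,f]$ is a polynomial ring with $\deg h_i=i$. The highest weights of $h_1,\dots,h_4$ are $\omega,\theta,\omega,\omega'$. Here $\omega$ is the highest weight of $X$ and $\theta$ is the highest root. Further, $\omega'=2\omega-\beta$, where $\beta$ is the simple root corresponding to $\omega$. The weights $\omega,\theta,\omega'$ are self-dual and linearly independent.

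A *monomial* is an expression $u=h_1^ah_2^bh_3^ch_4^df^e$ with $a,b,c,d\in\mathbb N$ and $e\in\mathbb Q$. Those with $e\in-\alpha+\mathbb Z$ form a basis of $M_\alpha^U$. Define
$$\begin{aligned}\nu_1(u)&=e+\rho_1,&\nu_2(u)&=e+c+d+\rho_2,\\ \nu_3(u)&=e+b+c+d+\rho_3,\qquad&\nu_4(u)&=e+a+b+c+2d+\rho_4,\end{aligned}$$
so that $\nu_1<\nu_2<\nu_3<\nu_4$. Put
$$\ell(u)=\sum_{i=1}^4\max\{0,\lceil-\nu_i(u)\rceil\},\qquad\mu(u)=\#\{i:\nu_i(u)\in\mathbb Z_{\le0}\}.$$
We use left $\mathcal D$-modules, and the Hodge filtration of $M_\alpha$ starts at $F_0$.

**Theorem B.** Let $\alpha\in(0,1]$ be rational.

1. For all $k$,
$$F_kM_\alpha=\sum_{e\in-\alpha+\mathbb Z}F_{k-\ell(f^e)}\mathcal D\cdot f^e.$$
2. There is an explicit basis $(\tilde u)$ of $M_\alpha^U$, indexed by its monomials, in which $\tilde u$ has the degree and highest weight of $u$. The space $(F_kM_\alpha)^U$ is spanned by the $\tilde u$ with $\ell(u)\le k$.
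3. For $\alpha\in\{\frac12,1\}$, the space $(W_{N+p}M_\alpha)^U$ is spanned by the $\tilde u$ with $\mu(u)\le p$.
4. For $m=1$, the Hodge filtration of $L_2=H^4_{Z_2}(S)$ is $F_k=F_k\mathcal D\cdot Y$, where $Y$ is the unique copy of $\mathbb C^6$ in degree $-7$. A basis is given in Section 5.

In particular, this gives the generators and characters of all Hodge ideals $I_k(\alpha Z_3)=f^{k+\alpha}F_kM_\alpha$. Generation levels are computed in Section 7.

Reading Hodge levels from $b$-functions is the idea of [LY], and comparing lattices after localizing in $s$ is in the spirit of [DV]. Our method for higher multiplicities has two steps. A determinant bounds the colength of the $V$-filtration from below. Explicit differential operators then attain that bound.

## 2. Results that we use

### 2.1. From Lőrincz–Weyman

Numbering follows the arXiv version of [LW]. Put $K_i=\mathcal Df^{1-\rho_i}$.

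**(LW1)** [Theorems 3.8, 3.9]. For $\alpha\in\{\frac12,1\}$, let $i<i'$ be the two indices with $\rho_i,\rho_{i'}\in\alpha+\mathbb Z$. Then $M_\alpha$ is uniserial, with composition series $0\subset K_i\subset K_{i'}\subset M_\alpha$. The factors, from the bottom, are:

- for $m$ even, $S,L_3,E$ in $M_1$ and $L_4',L_2,L_1$ in $M_{1/2}$;
- for $m=1$, $S,L_3,L_2'$ in $M_1$ and $L_4',L_1,E$ in $M_{1/2}$.

**(LW2)** [(2.1), §3.4]. The Fourier transform dualizes $G'$-types and sends degree $k$ to degree $-N-k$. It sends $S$ to $E$. It sends $L_4'$ to $L_1$ if $m$ is even, and $L_3$ to $L_1$ if $m=1$.

**(LW3)** [Theorem 3.10]. The degrees and highest weights in $K_2$, with multiplicity, are those of the elements
$$f^{1-\rho_2}\,h_1^ah_2^b(h_3/f)^c(h_4/f)^df^k,\qquad a,b,c,d,k\in\mathbb N.$$

**(LW4)** [§4.1, §5.1]. As $\mathcal D$-modules, the $H^j_Z(S)$ and the $H^j_{Z_0}(L_i)$ for $i=1,2,3$ are as in Theorem A. The module $H^j_{Z_0}(Q_{1/2})$ is $E$ for $j=3m+3,4m+5,5m+5$ if $m$ is even, and for $j=7$ if $m=1$. Otherwise it is zero.

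**(LW5)** [(3.1), Theorems 3.8, 4.11]. The projective dual of $O_i$ is $O_{4-i}$. For $m=1$, the characteristic variety of $L_2$ is $\overline{T^*_{O_2}X}$, while that of $L_2'$ contains $T^*_{O_1}X$. For $m=1$, the pairs (highest weight, degree) in $L_2$, with multiplicity, are
$$(\omega_1,-7)+a(\omega,1)+b(\theta,2)+a'(\omega,-1)+b'(\theta,-2)+d(\omega',0),$$
with $a,b,a',b',d\in\mathbb N$.

### 2.2. From Hodge theory

We use Saito's formalism [S1, S2]. Let $\mathcal M=S_f[s]f^s$, with $t$ acting by $s\mapsto s+1$. Let $V^\bullet$ be its Kashiwara–Malgrange filtration. Each $V^\gamma$ is finitely generated over $\mathcal D\langle s,t\rangle$. We have $tV^\gamma\subset V^{\gamma+1}$, with equality for $\gamma>0$, and $s+\gamma$ is nilpotent on $\operatorname{gr}_V^\gamma$.

Give $s$ and $f^s$ degree zero. Every $\mathcal D[s]$-submodule of $\mathcal M$ is then a graded $G'$-module. We use two further facts.

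**(H1)** [MP, Theorem A]. For $0<\alpha\le1$,
$$F_kM_\alpha=\{v(-\alpha)f^{-\alpha}\ :\ v(s)f^s\in V^\alpha,\ \deg_sv\le k\}.$$

**(H2)** Suppose a simple Hodge module from §1.1 has support $Z$ and first nonzero Hodge piece $F_k$. Then its weight is $N+\operatorname{codim}Z-2k$.

To see (H2), note that $k$ can be computed at a general point of $Z$ [S3]. There the module is the direct image of a rank-one variation, of some type $(p,p)$. It has weight $\dim Z+2p$, and $k=\operatorname{codim}Z-p$.

## 3. A determinant formula

**Lemma 3.1.** For $i=1,\dots,4$, the degrees and highest weights in $K_i$, with multiplicity, are those of the monomials $u$ with $\nu_i(u)\in\mathbb Z_{>0}$.

*Proof.* For $i=1$ we have $K_1=S$. For $i=2$ this is (LW3).

Let $i\in\{3,4\}$. By (LW1) and (LW2), $S_ff^{-\rho_i}/K_i$ has the same composition factors as the Fourier transform of $K_{5-i}$. Consider the involution
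$$u=h_1^ah_2^bh_3^ch_4^df^e\ \longmapsto\ u^*=h_1^ch_2^bh_3^ah_4^df^{-\nu_4(u)}.$$
It preserves highest weights, and
$$\deg u^*=-N-\deg u,\qquad\nu_i(u^*)=1-\nu_{5-i}(u).$$
Hence $S_ff^{-\rho_i}/K_i$ is counted by the monomials with $\nu_i\in\mathbb Z_{\le0}$. The remaining monomials count $K_i$. ∎

Identify $X$ with $X^*$ by an invariant symplectic form. A polynomial $g\in S$ then gives a constant-coefficient operator $g(\partial)$. Scale the form so that $f(\partial)f^{s+1}=b_f(s)f^s$.

A *block* $B\subset S_f^U$ is the span of all monomials with $e\in\mathbb Z$ that have a given degree and highest weight. Sums and products over $u\in B$ run over these monomials. Define $A_B(s)\in\operatorname{End}(B)[s]$ by
$$f(\partial)(vf^{s+1})=(A_B(s)v)f^s\qquad(v\in B).$$

**Proposition 3.2.** For every block $B$,
$$\det A_B(s)=\prod_{u\in B}\ \prod_{i=1}^4\,(s+\nu_i(u)).$$

*Proof.* By the Leibniz rule, $A_B(s)=s^4\,\mathrm{Id}+(\text{lower terms})$. So both sides are monic of degree $4\dim B$.

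*Each $-\nu_i(u_0)$ with $u_0\in B$ is a root.* Put $\sigma=-\nu_i(u_0)$. The operator $f(\partial)$ maps $K_i\cap Bf^{\sigma+1}$ to $K_i\cap Bf^\sigma$. By Lemma 3.1 these spaces have dimensions
$$\#\{u\in B:\nu_i(u)+\sigma\ge0\}\quad\text{and}\quad\#\{u\in B:\nu_i(u)+\sigma\ge1\}.$$
The first number is larger, so $A_B(\sigma)$ has a kernel.

*The formula holds when $b$ is large.* Within a block, the numbers $b$, $d$, $a+c$ and $c+2e$ are constant. Order the monomials by increasing $c$. From each to the next, $(\nu_1,\dots,\nu_4)$ changes by $(-1,1,1,-1)$.

Since $\nu_1<\nu_2$ at the first monomial, every value of $\nu_1$ is smaller than every value of $\nu_2$. Since $\nu_3<\nu_4$ at the last monomial, every value of $\nu_3$ is smaller than every value of $\nu_4$. If $b\ge\dim B$, every value of $\nu_2$ is also smaller than every value of $\nu_3$. In that case we have found $4\dim B$ distinct roots, and the formula follows.

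*The general case.* For $n\in\mathbb N$, the space $h_2^nB$ is a block, which we identify with $B$. For $v\in B$, the expression
$$h_2^{-n}f^{-s}\,f(\partial)(h_2^nvf^{s+1})$$
is a polynomial in $(n,s)$ with coefficients in $\mathbb C(X)$. It takes values in $B$ for all $n\in\mathbb N$, so its coefficients lie in $B$. Both sides of the formula for $h_2^nB$ are therefore polynomial in $n$. They agree for large $n$, hence for $n=0$. ∎

## 4. The filtrations of $M_\alpha$

Fix $\alpha\in(0,1]\cap\mathbb Q$. For a block $B$, put $V_B=V^\alpha\cap B[s]f^s$.

### 4.1. A lower bound for the colength

**Lemma 4.1.** $\dim_{\mathbb C}\big(B[s]f^s/V_B\big)\ge\sum_{u\in B}\ell(uf^{-\alpha})$.

*Proof.* Let $R$ be obtained from $\mathbb C[s]$ by inverting $s+\gamma$ for all rational $\gamma\ge\alpha$. Tensor products with $R$ are over $\mathbb C[s]$.

By finite generation, $V^\alpha\subset\mathcal D[s]f^{s-n}$ for some $n\ge0$. Since $s+\gamma$ is nilpotent on $\operatorname{gr}^\gamma_V$,
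$$R\otimes V^\alpha=R\otimes V^{\alpha+n}=R\otimes t^nV^\alpha\subset R\otimes\mathcal D[s]f^s.$$

Fix $r\ge1$ and $P\in\mathcal D[s]$. Because $\operatorname{ad}f(\partial)$ is locally nilpotent, $Pf(\partial)^q\in f(\partial)^r\mathcal D[s]$ for large $q$. Also
$$f(\partial)^qf^{s+q}=b_f(s)\cdots b_f(s+q-1)f^s,$$
and this coefficient is a unit of $R$, since $\rho_i\ge1\ge\alpha$. It follows that
$$R\otimes V^\alpha\subset R\otimes f(\partial)^r\mathcal M.$$

The operator $f(\partial)^r$ is homogeneous and $G'$-equivariant. By complete reducibility,
$$R\otimes V_B\ \subset\ A_B(s)A_B(s+1)\cdots A_B(s+r-1)\,\big(R\otimes B[s]\big)f^s.$$
The colength of the right side is the number of linear factors of the determinant that are not units of $R$. By Proposition 3.2 this number is
$$\#\{(u,i,k):u\in B,\ 0\le k<r,\ \nu_i(u)+k<\alpha\}.$$
For large $r$ it equals $\sum_u\ell(uf^{-\alpha})$. Localization does not increase colength, so the lemma follows. ∎

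### 4.2. Operators attaining the bound

For an operator $P$ of order $r$, define $\overline P\in S_f$ by
$$Pf^s=(\overline P\,s^r+\text{lower powers of }s)f^s.$$
Thus $\overline P$ is the principal symbol of $P$ evaluated at $d\log f$, and $\overline{PP'}=\overline P\,\overline{P'}$.

Let $y$ be a nonzero linear form of torus weight $\omega-\beta$. Then $h_1\wedge y$ is a highest weight vector. Hence
$$\Theta=h_1\,y(\partial)-y\,h_1(\partial)$$
is $U$-invariant, of order $1$, degree $0$ and highest weight $\omega'$.

**Lemma 4.2.** Up to nonzero constants,
$$\overline{h_1(\partial)}=\frac{h_3}f,\quad\overline{h_2(\partial)}=\frac{h_2}f,\quad\overline{h_3(\partial)}=\frac{h_1}f,\quad\overline{h_4(\partial)}=\frac{h_4}{f^2},\quad\overline\Theta=\frac{h_4}f.$$

*Proof.* In each case both sides lie in the same one-dimensional block. It suffices to show that the left sides are nonzero.

Since $\overline{f(\partial)}=1/f$, the equivariant map $d\log f$ sends $O_4$ onto the open orbit of $X^*$. So it is dominant, which settles the first four cases.

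If $\overline\Theta=0$, then $h_1$ divides $yh_3$, and hence divides $h_3$. The quotient $h_3/h_1$ would lie in $S^U$, which is false. ∎

From now on we rescale these operators so that the constants are $1$.

**Lemma 4.3.** For every monomial $u=hf^e$, where $h=h_1^ah_2^bh_3^ch_4^d$, there are a product $P_u$ of operators $h_i$, $h_i(\partial)$, $\Theta$ and a number $\tau\in e+\mathbb Z$ such that:

(a) $\overline{P_u}\,f^\tau=u$ and $\operatorname{ord}P_u+\ell(f^\tau)=\ell(u)$;

(b) if $\nu_i(u)\in\mathbb Z_{>0}$, then $f^\tau\in K_i$.

*Proof.* Choose a positive $\tau_0\in e+\mathbb N$, and consider the two sequences
$$f^{\tau_0},\ f^{\tau_0-1},\ \dots\qquad\text{and}\qquad hf^{\tau_0},\ hf^{\tau_0-1},\ \dots$$
Both start with $\ell=0$. A step arriving at a monomial $v$ raises $\ell$ by $\#\{i:\nu_i(v)<0\}$. Call this number the *cost* of the step.

Costs increase weakly along each sequence. A step has cost less than $i$ exactly when it arrives at a monomial with $\nu_i\ge0$. By the formulas for the $\nu_i$, the two sequences have equally many steps of cost $0$. The second has $c+d$, $b$ and $a+d$ more steps of cost $1$, $2$ and $3$ respectively.

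In the second sequence, call *extra* the first $c+d$ steps of cost $1$, the first $b$ of cost $2$, and the first $a+d$ of cost $3$. Call the other steps *ordinary*. The ordinary steps match the steps of the first sequence, in order and with equal costs.

Start with $(P,\tau)=(h,\tau_0)$, and follow the second sequence until it reaches $u$. At an ordinary step, lower $\tau$ by one. At an extra step, replace one factor of $P$ according to the following rules.

| Cost | Replacements |
|---|---|
| $1$ | $h_3\to h_1(\partial)$ ($c$ times), $\ h_4\to\Theta$ ($d$ times) |
| $2$ | $h_2\to h_2(\partial)$ ($b$ times) |
| $3$ | $h_1\to h_3(\partial)$ ($a$ times), $\ \Theta\to h_4(\partial)$ ($d$ times) |

By Lemma 4.2, each replacement divides $\overline P$ by $f$. It raises the order of $P$ by the cost of the step. This proves (a).

Suppose $\nu_i(u)\in\mathbb Z_{>0}$. In each sequence, the step arriving at $\nu_i=0$ has cost $i-1$, and it is the last step of that cost. So these two steps are matched. They have not been taken when we reach $u$. Hence $\tau+\rho_i\ge1$, which proves (b). ∎

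Define $\tilde u=P_uf^\tau$. It is $U$-invariant, with the degree and highest weight of $u$.

### 4.3. Proof of Theorem B(1)–(3)

For $j\in\mathbb Z$ put
$$p_j(s)=\prod_{i=1}^4\ \prod_{\substack{k\in\mathbb N\\ j+\rho_i+k<\alpha}}(s+j+\rho_i+k).$$
This polynomial has degree $\ell(f^{j-\alpha})$, and $p_j(-\alpha)\ne0$.

As in [LY], we have $p_j(s)f^{s+j}\in V^\alpha$. Indeed, $f^{s+j+q}\in V^\alpha$ for large $q$. Apply $f(\partial)^q$, and cancel the factors $s+\gamma$ with $\gamma\ge\alpha$. This is allowed because they act injectively on $\mathcal M/V^\alpha$.

Let $u$ be a monomial of a block $B$, and put $\ell_u=\ell(uf^{-\alpha})$. Apply Lemma 4.3 to $uf^{-\alpha}$, obtaining an operator $P$ and $\tau=j-\alpha$. Then
$$v_u:=P\,p_j(s)f^{s+j}=(u\,s^{\ell_u}+\text{lower powers of }s)f^s$$
lies in $V_B$.

The leading coefficients of the $v_u$ form a basis of $B$. So the $v_u$ span a $\mathbb C[s]$-submodule of $B[s]f^s$ of colength $\sum_u\ell_u$. Lemma 4.1 now forces
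$$V_B=\bigoplus_{u\in B}\mathbb C[s]\,v_u.$$
This determines $V^\alpha$. Independence of the leading coefficients also gives
$$\deg_s\sum_uq_u(s)v_u=\max_u\,(\deg q_u+\ell_u).$$

By (H1) and equivariance, $F_kM_\alpha\cap Bf^{-\alpha}$ is therefore spanned by the elements
$$v_u|_{s=-\alpha}=p_j(-\alpha)\cdot\widetilde{uf^{-\alpha}}\qquad\text{with }\ell_u\le k.$$
The Hodge filtration is exhaustive, so all $\dim B$ of these elements together form a basis of $Bf^{-\alpha}$. This proves (2).

In particular $f^e\in F_{\ell(f^e)}M_\alpha$, which gives the inclusion $\supset$ in (1). The right side of (1) is $G'$-stable. By Lemma 4.3(a) it contains every $\tilde u$ with $\ell(u)\le k$. This proves (1).

For (3), take $i<i'$ as in (LW1). By Lemma 4.3(b), the $\tilde u$ with $\nu_i(u)>0$ lie in $K_i$. By Lemma 3.1 they form a basis of $K_i^U$. The same holds for $i'$. Thus the filtration by $\mu$ is the composition series of $M_\alpha$.

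The weight filtration has semisimple quotients, and $M_\alpha$ is uniserial. So the distinct steps of the weight filtration also form this composition series. It remains to find the three weights.

The submodule $K_i$ has weight $N$. If $\nu_r(u)\le0$, then $\nu_k(u)\le\rho_k-\rho_r$ for $k\le r$, and so $\ell(u)\ge\ell(f^{-\rho_r})$. Hence the Hodge filtration of the composition factor containing $f^{-\rho_r}$ starts at level $\ell(f^{-\rho_r})$. For $r=1,2,3,4$ these levels are
$$0,\ \tfrac m2+1,\ \tfrac{3m}2+1,\ 3m+3\quad(m\text{ even}),\qquad\quad0,\ 1,\ 3,\ 6\quad(m=1).\tag{4.1}$$
The supports of these factors have codimensions $1,\ m+3,\ 3m+4,\ N$. By (H2), their weights exceed $N$ by $1,1,2,2$ for $m$ even, and by $1,2,1,2$ for $m=1$. So in each case the three factors of $M_\alpha$ have weights $N,N+1,N+2$. ∎

## 5. The remaining simple module

Let $m=1$, and let $v\in L_2=H^4_{Z_2}(S)$ be a highest weight vector of $Y$. The following proposition implies Theorem B(4).

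**Proposition 5.1.** The elements
$$h_1^a\,h_2^b\,h_1(\partial)^{a'}h_2(\partial)^{b'}\Theta^d\,v\qquad\text{with }a'+2b'+d\le k$$
form a basis of $(F_kL_2)^U$.

*Proof.* Put $\Lambda=\overline{T^*_{O_2}X}\subset X\times X$, with coordinates $(x,\xi)$. We first show that the symbols of the five operators are algebraically independent on $\Lambda$.

Both projections of $\Lambda$ are dense in $Z_2$. The $G'$-spans of $h_1$ and $h_2$ cut out $Z_0$ and $Z_1$. So the first four symbols are nonzero on $\Lambda$.

The representation $\bigwedge^2X$ is the sum of the irreducible of highest weight $\omega'$ and a line spanned by a nondegenerate form. If the symbol of $\Theta$ vanished on $\Lambda$, the decomposable tensor $x\wedge\xi$ would lie on this line, and so would vanish on $\Lambda$. That is impossible, as the conormal spaces of $O_2$ have dimension $4$.

The ideal of relations among the symbols is homogeneous for the torus weight and for the bidegree. Two monomials in the symbols with the same weight and bidegree differ by a power of
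$$h_2(\xi)h_1(x)^2\big/\big(h_2(x)h_1(\xi)^2\big).$$
Since $\Lambda$ is irreducible, a nonzero relation would give
$$h_2(\xi)h_1(x)^2=\lambda\,h_2(x)h_1(\xi)^2\quad\text{on }\Lambda,\qquad\lambda\ne0.\tag{5.1}$$

The variety $\overline{T^*_{O_3}X}\subset Z_3\times Z_1$ contains a nonzero covector over each point of $O_2$. Such a covector is conormal to $O_2$, because being conormal to the orbit is a closed condition. So $\Lambda$ meets $O_2\times O_1$. At a general $G'$-translate of such a point, $h_2(\xi)=0$ while $h_2(x)h_1(\xi)\ne0$. This contradicts (5.1), and independence follows.

The module $\operatorname{gr}^FL_2$ is Cohen–Macaulay [S1, Lemme 5.1.13], and its support is $\Lambda$ by (LW5). Hence every function that is not identically zero on $\Lambda$ acts injectively on it. The monomials in the five symbols, applied to the class of $v$, are therefore linearly independent. By the character in (LW5), they form a basis of $(\operatorname{gr}^FL_2)^U$.

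In particular $v$ lies in the first nonzero Hodge piece. This piece is $F_0$ by (H2), since $H^4_{Z_2}(S)$ has weight $N+4$. ∎

## 6. Proof of Theorem A

All exact sequences and spectral sequences of local cohomology below are taken in mixed Hodge modules.

### Step 1. Support at the origin

Let $L$ be a $\mathbb C^*$-equivariant pure Hodge module of weight $w$ on a vector space. Let $\iota$ be the inclusion of the origin and $\kappa$ the map to a point. The natural map $\iota^!L\to\kappa_!L$ is an isomorphism [KS, Proposition 3.7.5]. Its source has weights $\ge w$ and its target has weights $\le w$. Thus
$$H^j_{\{0\}}(L)\text{ is pure of weight }w+j.\tag{6.1}$$

For $Z\subset Z_3$ we have $R\Gamma_Z(M_\alpha)=0$. Hence
$$H^j_Z(Q_1)=H^{j+1}_Z(S),\qquad H^j_Z(Q_{1/2})=H^{j+1}_Z(L_4').\tag{6.2}$$
Together with (LW4), this gives the second table except for $L_2'$.

For $L_2'$, use $0\to L_3\to Q_1\to L_2'\to0$. It gives $H^j_{Z_0}(L_2')=H^{j+1}_{Z_0}(L_3)$ for $j\le10$. The groups with $j>10=\dim Z_2$ vanish. So only $j=6$ remains.

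### Step 2. The first nonzero module for $L=S$

Let $Z=Z_i$ with $1\le i\le3$, and let $r=\operatorname{codim}Z$. The simple submodule of $H=H^r_Z(S)$ has weight $N+r$, as one sees on the smooth locus of $Z$. For $i=3$ we have $H=Q_1$.

Suppose that (LW4) identifies $H$ with $Q_{1/2}$ as a $\mathcal D$-module. Let $\jmath$ be the inclusion of $X\setminus Z_{i-1}$. For $p=0,1$, the module $H^p_{Z_{i-1}}(H)$ embeds in $H^{r+p}_{Z_{i-1}}(S)=0$. So $H\to H^0\jmath_*\jmath^*H$ is an isomorphism.

This property depends only on the underlying $\mathcal D$-module, so it also holds for $Q_{1/2}$. The Hodge modules $\jmath^*H$ and $\jmath^*Q_{1/2}$ both come from constant rank-one variations on $O_i$, so they differ by a Tate twist. Hence $H$ is a Tate twist of $Q_{1/2}$.

By Theorem B(3), the two weights of each $Q_\alpha$ are consecutive. This gives the first entry in each row with $L=S$.

### Step 3. The higher modules for $L=S$

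Let $C\subset\mathbb C^n$ be an irreducible cone of codimension $r$, and put $H^q=H^q_C(\mathcal O)$. Suppose that $r<j<n$ and that $H^j$ is supported at the origin. In the spectral sequence
$$H^p_{\{0\}}(H^q)\Longrightarrow H^{p+q}_{\{0\}}(\mathcal O),$$
the term $H^0_{\{0\}}(H^j)=H^j$ receives no differential and does not survive. Therefore
$$\text{each weight of }H^j\text{ is a weight of }H^{j-q+1}_{\{0\}}(H^q)\text{ for some }q<j.\tag{6.3}$$

Suppose that $C\setminus\{0\}$ is smooth. Then only $q=r$ contributes. Since $j-r+1\ge2$, we may replace $H^r$ by its simple submodule, which has weight $n+r$. By (6.1), $H^j$ is pure of weight $n+j+1$. This known fact (compare [GS, CDO]) completes the row $(S,Z_1)$.

For $Z_2$ we use Freudenthal's coordinates $X=\mathbb C\oplus J\oplus J\oplus\mathbb C$, where $J$ is the cubic Jordan algebra of dimension $3m+3$; see [LM]. Scalars and the unipotent group $J$ identify the open set where the first coordinate is nonzero with $\mathbb C^*\times J\times\Sigma$, where
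$$\Sigma=\{(1,0,x,z)\}\cong J\oplus\mathbb C.$$
Up to normalization, $f|_\Sigma=z^2+4\det x$. As $Z_2$ is the critical locus of $f$,
$$Z_2\cap\Sigma=\{z=0,\ \operatorname{rank}x\le1\}.\tag{6.4}$$
This is a cone over a smooth projective variety, and its vertex lies in $O_1$. For $m$ even, the preceding paragraph shows that $H^{2m+3}_{Z_2}(S)=L_1$ has weight $N+2m+4$.

Finally, apply (6.3) to $C=Z_2$ and $j=3m+4$.

- For $m$ even, the term $q=m+3$ is $H^{2m+2}_{Z_0}(Q_{1/2})$, which vanishes by (LW4). The term $q=2m+3$ has weight $(N+2m+4)+(m+2)=N+j+2$.
- For $m=1$, the only term is $q=4$. It has weight $(N+4)+4=N+j+1$.

This completes the rows with $L=S$.

### Step 4. Rows that follow from the case $L=S$

If $\operatorname{supp}Q_{1/2}\subset Z\subset Z_3$, then (6.2) gives the row $(L_4',Z)$.

Put $A=Q_1/L_3$, which is $E$ or $L_2'$, of weight $N+2$. If $\operatorname{supp}A\subset Z\subset Z_2$, the long exact sequence and (6.2) give
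$$H^0_Z(L_3)=0,\qquad H^1_Z(L_3)=A,\qquad H^j_Z(L_3)=H^{j+1}_Z(S)\quad(j\ge2).$$
This gives the rows with $L=L_3$, except for $Z=Z_1$ when $m=1$.

### Step 5. Support in $Z_1$ for $m$ even

Put $H=H^{m+3}_{Z_2}(S)$. Apply $R\Gamma_{Z_1}$ to the triangle
$$H[-m-3]\to R\Gamma_{Z_2}(S)\to\tau_{>m+3}R\Gamma_{Z_2}(S)\xrightarrow{+1}.$$
The last term is already supported in $Z_1$.

All maps $H^j_{Z_1}(S)\to H^j_{Z_2}(S)$ vanish. Indeed, both sides are nonzero only for $j=3m+4$, where they are $L_1$ and $E$. So $H^p_{Z_1}(H)$ is

- $H^{p+m+2}_{Z_2}(S)$ for $p=m+1,\ 2m+2$;
- $H^{p+m+3}_{Z_1}(S)$ for $p=2m+1,\ 3m+2,\ 4m+2$;
- zero otherwise.

The twist from $H$ to $Q_{1/2}$ lowers weights by $m+2$. Hence $H^p_{Z_1}(Q_{1/2})$ is $L_1$, of weight $N+p+1$, for $p=m+1,2m+1$. It is $E$, of weight $N+p+2$, for $p=2m+2,3m+2,4m+2$.

Now (6.2) gives the row $(L_4',Z_1)$. The sequence $0\to L_2\to Q_{1/2}\to L_1\to0$ gives the row $(L_2,Z_1)$.

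### Step 6. Support in $Z_1$ for $m=1$

Here the cone (6.4) is $\mathbb C^3/\pm1$, with link $\mathbb{RP}^5$. The local system defining $L_2'$ is nontrivial on this link. Otherwise $L_2'$ and $L_2$ would be analytically isomorphic near points of $O_1$, contrary to (LW5).

The sign local system on $\mathbb{RP}^5$ has no rational cohomology. Hence $R\Gamma_{Z_1}(L_2')=R\Gamma_{Z_0}(L_2')$, which was found in Step 1.

The triangle of Step 5, and the sequence $0\to L_3\to Q_1\to L_2'\to0$, now give exact sequences
$$0\to H^{k-1}_{Z_1}(L_i)\to H^7_{Z_1}(S)\to E\to H^k_{Z_1}(L_i)\to0\qquad(i=2,3),$$
where $k=\dim Z_i-6$. All other $H^j_{Z_1}(L_i)$ vanish. It remains to prove that $H^k_{Z_1}(L_i)=0$, since the first term is then $L_1$, of weight $N+7$.

View $L_i$ as a perverse sheaf. By Artin vanishing, the number of copies of $E$ in the top module $H^k_{Z_1}(L_i)$ is the dimension of the hypercohomology group $\mathbb H^k_{Z_1}(X,L_i)$.

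The variety $Z_i$ has a standard resolution $\pi:G'\times_PT\to Z_i$, with $P$ parabolic and $T\subset X$ linear [LM].

- For $i=2$, we have $T=e_1\wedge\bigwedge_0^2(e_1^\perp/e_1)\cong\mathbb C^5$, and $T\cap Z_1$ is a nondegenerate quadric cone.
- For $i=3$, we have $T=\mathbb C\oplus J$, a tangent space of $O_1$, and $T\cap Z_1\cong\mathbb C\times(\mathbb C^3/\pm1)$.

In both cases the rational Borel–Moore homology of $T\cap Z_1$ is concentrated in degree $8$. The fibration over $G'/P$ then gives $H_6^{BM}(\pi^{-1}Z_1,\mathbb Q)=0$. By the decomposition theorem, $\mathbb H^k_{Z_1}(X,L_i)$ is a summand of this group, so it vanishes. ∎

## 7. Generation levels

The *generation level* of a Hodge filtration is the least $k$ such that $F_{k+p}=F_p\mathcal D\cdot F_k$ for all $p\ge0$.

**Corollary 7.1.** Let $\tau$ be the least element of $-\alpha+\mathbb Z$ with $\tau\ge-\rho_4$. Then $M_\alpha$, and each of its nonzero quotients, has generation level exactly $\ell(f^\tau)$. The nonzero modules $H^j_Z(S)$, in order of increasing $j$, have the following generation levels.

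| $Z$ | $m=2,4,8$ | $m=1$ |
|---|---|---|
| $Z_3$ | $3m+3$ | $4$ |
| $Z_2$ | $\frac{5m}2,\ \ 2m,\ \ \frac{3m}2+1$ | $0,\ \ 3$ |
| $Z_1$ | $\frac{3m}2,\ \ m+1,\ \ \frac m2+1$ | $3$ |

*Proof.* If $e<-\rho_4$, then $f^e$ is a nonzero multiple of $f(\partial)f^{e+1}$, and $\ell(f^e)=\ell(f^{e+1})+4$. By Theorem B(1), the generation level is at most $\ell(f^\tau)$.

The element $f^\tau$ generates $M_\alpha$, so it is nonzero in every nonzero quotient. If the generation level of such a quotient were smaller, the class of $f^\tau$ would lie in the image of
$$\sum_{e>\tau}F_{\ell(f^\tau)-\ell(f^e)}\mathcal D\cdot f^e.$$
But $\ell(f^\tau)-\ell(f^e)\le3(e-\tau)$. So the term indexed by $e$ lies in degrees at least $4e-3(e-\tau)>4\tau$, a contradiction.

For $\alpha=1$ and $\alpha=\frac12$, the values of $\ell(f^\tau)$ are $3m+3$ and $3m+1$ when $m$ is even. They are $4$ and $6$ when $m=1$. Every module in the table is a twist of a quotient of $M_1$ or $M_{1/2}$, except for $L_2$ when $m=1$. The shifts are determined by Theorem A, (H2) and (4.1). The exceptional case is Theorem B(4). ∎
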